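\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Global validity of the Swift-Hohenberg equation with third order
dispersion for optical fiber resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a coherently driven fiber ring with second, third and fourth order
dispersion close to nascent bistability. A real Swift-Hohenberg equation has
been obtained formally for small, slowly varying fields in this regime. We
correct its coefficients and prove that it governs every finite-energy
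solution of the Lugiato-Lefever equation. After an explicit transient, a field
of arbitrary initial size lies pointwise within $O(\eps^2)$ of a modulation of
amplitude $O(\eps)$, whose profile solves the Swift-Hohenberg equation up to a
force $O(\eps)$ for all later times. Neither the constants nor the admissible
range of $\eps$ depend on the cavity length. We deduce that stable moving
localized structures of the reduced model survive indefinitely in the
resonator. Finally, we prove a speed law for all traveling waves of the
resonator, without expanding in the third order dispersion.
\end{abstract}
\maketitle

\section{Introduction}

In a photonic crystal fiber the group velocity dispersion can be made so small
that the third and fourth orders compete with it. A driven ring of such a fiber
obeys a Lugiato-Lefever equation (LLE) \cite{LL} with high order dispersion
\cite{Tlidi07}. Its patterns and localized structures (LSs) generate frequency
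combs, and they remain under active study \cite{Decker}.

Near the onset of bistability, optical cavities are commonly reduced to a real
Swift-Hohenberg equation (SHE) \cite{MGE,KT}. Hariz \emph{et al.}
\cite{Hariz} carried out a multiple-scale reduction for the fiber ring and
arrived at an equation of the form
\begin{equation}
\phi_T=\mathcal F[\phi]\equiv y+c\phi-\phi^3+b\phi_{xx}+b'\phi_{xxx}-\phi_{xxxx}.
\label{SH}
\end{equation}
Here $T$ and $x$ are rescaled slow and fast times, $y$ and $c$ measure the
pump and the detuning, and $b$, $b'$ are dispersion coefficients. They also
computed the speed of LSs to first order in $b'$. Drifting states and
bifurcations of Eq.~(\ref{SH}) are studied in \cite{BHK,Li}. The reduction
itself is formal. It has no error estimate, and it presupposes that the field
is close to the critical state and varies slowly. It therefore leaves open
whether, at the same parameters, the resonator supports other states, such as
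intense narrow pulses.

Rigorous work on the LLE includes local and global bifurcation of steady states
\cite{MOT,Godey,MR} and the existence of a global attractor in the presence of
third order dispersion \cite{MT}. It does not identify the dynamics on the
attractor. The results closest to ours concern the Ginzburg-Landau
approximation, for which one has error estimates \cite{CE,BS}, attractivity
\cite{Eckhaus}, and shadowing by pseudo-orbits \cite{Schneider,MS}. That theory
applies to small solutions. It reaches large ones only when a separate
estimate, such as nonlinear damping, first makes them small. The Kerr
nonlinearity provides no damping, and the linear part of the LLE provides no
parabolic smoothing.

In this paper we prove that Eq.~(\ref{SH}), with corrected scalings, describes
the whole long-time dynamics of the resonator. The result holds for arbitrary
initial fields, pointwise, for all times, and uniformly in the cavity length.
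We know of no earlier justification of this reduction, even for small fields
and finite times.

The proof compares the field with that of a second, fictitious cavity. This
cavity starts in the Swift-Hohenberg regime and is steered towards the first by
a weak, saturated feedback. We show that the feedback is too weak to push it
out of that regime, but strong enough to synchronize the two cavities. The
feedback idea is the nudging method of data assimilation \cite{AOT}, used for
the damped Schr\"odinger equation in \cite{JST}. We combine it with a relative
energy in the sense of \cite{Dafermos}, and with norms built on
frequency-dependent windows as in \cite{MMT,Zhao}.

Section~\ref{sec:LL} presents the LLE and an exact energy balance for two
fields. Section~\ref{sec:SH} derives the SHE and states the main theorem, which
is proved in Sec.~\ref{sec:proof}. Section~\ref{sec:LS} treats moving LSs and
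Sec.~\ref{sec:speed} their speed. Section~\ref{sec:end} concludes.

\section{Lugiato-Lefever equation with high order dispersion}
\label{sec:LL}

In the normalization of \cite{Hariz}, the intracavity field obeys
\begin{equation}
E_t=S-(1+i\theta)E+i|E|^2E+iPE,\qquad
P=\partial_\tau^4-i\beta'\partial_\tau^3-\beta\partial_\tau^2 ,
\label{LL}
\end{equation}
with pump $S$ and detuning $\theta$. The field has period $\ell>0$ in $\tau$.
The operator $P$ is self-adjoint, with symbol
$P(\Omega)=\Omega^4-\beta'\Omega^3+\beta\Omega^2$. We write $\av{\cdot}$ for the
average over one period, $\|w\|^2=\av{|w|^2}$, and
\[
\mathcal E(w)=\av{|w_{\tau\tau}|^2+|w|^2+|w|^4}.
\]
Since $e^{itP}$ is unitary and $H^j$ is an algebra, Eq.~(\ref{LL}) is locally
well posed in $H^j$ for $j\ge2$. A solution continues as long as its maximum
norm stays bounded.

Let $U$ be a smooth periodic field that solves Eq.~(\ref{LL}) with an
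additional force $R(t,\tau)$ on the right-hand side. Put
\[
w=E-U,\qquad I=|U|^2,\qquad \rho=|E|^2-I,\qquad
\eta=2\im(\bar Uw)-\theta\rho,\qquad H=Pw+\rho E+Iw ,
\]
and define the relative energy
\begin{equation}
V=\av{\bar wPw+\tfrac12\rho^2+I|w|^2}.
\end{equation}

\begin{lemma}\label{lem:energy}
For every $H^2$ solution $E$ of Eq.~(\ref{LL}),
\begin{equation}
\frac{dV}{dt}=-2\av{\bar wPw}
-\tfrac12\av{|w|^4+\eta^2+(3-\theta^2)\rho^2}
+\av{2\rho\re(\bar U_tw)+I_t|w|^2}-2\re\av{\bar HR}.
\label{balance}
\end{equation}
\end{lemma}

\pf The difference satisfies $w_t=-(1+i\theta)w+iH-R$. Write
$\bar Uw=p_1+ip_2$, so that $\rho=2p_1+|w|^2$. At fixed $U$, the variation of
$V$ is $2\re\av{\bar H\,\delta w}$, to which $\delta w=iH$ contributes nothing.
Differentiating $V$ through $U$ at fixed $w$ gives the third term of
Eq.~(\ref{balance}), and $R$ gives the fourth.

It remains to evaluate $-2\re\av{(1+i\theta)\bar Hw}$. The term $Pw$ gives
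$-2\av{\bar wPw}$. Since $I|w|^2=p_1^2+p_2^2$ and $\bar Ew=\rho-p_1+ip_2$,
\begin{align*}
\re\big[(1+i\theta)(I|w|^2+\rho\bar Ew)\big]
&=p_1^2+p_2^2+\rho(\rho-p_1-\theta p_2)\\
&=\Big(p_1-\frac\rho2\Big)^2+\Big(p_2-\frac{\theta\rho}2\Big)^2
+\frac{3-\theta^2}{4}\rho^2 .
\end{align*}
The two squares equal $|w|^4/4$ and $\eta^2/4$. This proves the identity for
smooth $E$. Its time-integrated form extends to $H^2$ by continuous dependence
on $E(0)$, with $U$ and $R$ held fixed. \eop

The coefficient of $\rho^2$ vanishes at $\theta=\sqrt3$, which is exactly the
onset of bistability. The term $|w|^4$ then acts as a nonlinear damping of the
difference, whatever its size.

\section{A Swift-Hohenberg equation for arbitrary intracavity fields}
\label{sec:SH}

\subsection{Derivation of the Swift-Hohenberg equation}

Let $r=(2/\sqrt3)^{1/2}$ and $\omega=e^{i\pi/6}$. The critical point is
$\theta_c=\sqrt3$, $S_c=r^3$, $E_c=r\bar\omega$. We fix arbitrary real numbers
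$y,c,b,b'$ and set, for $0<\eps\le1$,
\begin{equation}
\theta=\sqrt3+c\eps^2,\qquad
S=r^3+\tfrac12rc\eps^2+\tfrac12y\eps^3,\qquad
\beta=b\eps,\qquad \beta'=b'\sqrt{\eps/3}.
\label{scaling}
\end{equation}
The rescaled times are $T=\eps^2t/\sqrt3$ and $x=\sqrt\eps\,\tau$, so that the
three dispersion terms have the same order. Every complex field can be written
uniquely as
\begin{equation}
E=E_c+\eps\omega\phi-i\eps^2\psi,\qquad \phi,\psi\ \text{real}.
\label{coord}
\end{equation}
With $\mathcal L=c+b\partial_x^2-\partial_x^4$, the deviation $z=E-E_c$ obeys
\[
z_t=-2ir^2\im(\bar\omega z)+ir(2\bar\omega|z|^2+\omega z^2)
+(|z|^2-\eps^2\mathcal L)\,iz+\frac{\eps^2b'}{\sqrt3}z_{xxx}
-\frac{i\sqrt3}{2}rc\eps^2+\frac{y\eps^3}{2}.
\]
For $z=\omega\alpha-i\gamma$ with real $\alpha,\gamma$, the first term on the
right is $2i\gamma$ and the second is $\sqrt3\,r(\omega\gamma^2+i\alpha^2)$. Also
\[
\sqrt3\,iz=-\omega(\alpha-2\gamma)+i(2\alpha-\gamma),\qquad \sqrt3=2\omega-i .
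\]
Taking components along $\omega$ and $-i$, we find that the LLE is exactly
equivalent to
\begin{align}
\phi_T-b'\phi_{xxx}&=y+(\mathcal L-n)(\phi-2\eps\psi)+3r\eps\psi^2,
\label{slow}\\
\eps^2(\psi_T-b'\psi_{xxx})&=2\sqrt3\,[\Psi(\phi)-\psi]
+\eps\big[\tfrac12y+(\mathcal L-n)(2\phi-\eps\psi)\big],
\label{fast}
\end{align}
where
\[
n=\phi^2-\eps\phi\psi+\eps^2\psi^2,\qquad
\Psi(\phi)=\tfrac{\sqrt3}{4}\,r\,(c-2\phi^2).
\]
At $\eps=0$ these equations become Eq.~(\ref{SH}) and $\psi=\Psi(\phi)$.

The coefficients differ from those in the arXiv version of \cite{Hariz}. In the
variables used there, $u_0=\sqrt3\,\phi/2$ and the time $\eps^2t$, the terms
$cu_0$, $u_0^3$, $b\,\partial_x^2u_0$, $\partial_x^4u_0$ have the coefficients
$(1,-\frac43,1,-1)/\sqrt3$, in place of $(1,-4,1,-\frac43)$. For $\beta<0$, the
frequency selected by the modulational instability is thus
$\Omega^2=-\beta/2$ rather than $-3\beta/8$. This agrees with the LLE, whose
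linear growth rate depends on $\Omega$ only through $\Omega^4+\beta\Omega^2$.

\subsection{Global validity}

For a smooth real function $\phi_0(x)$ of period $\sqrt\eps\,\ell$, put
\begin{equation}
U_0=E_c+\eps\omega\phi_0-i\eps^2\Psi(\phi_0),\qquad
\Delta=\big[(1+\ell)\,\mathcal E\big(E(0)-U_0\big)\big]^{1/2}.
\end{equation}
The choice $\phi_0=0$ is always allowed, and $\Delta$ need not be small.

\begin{theorem}\label{thm:main}
Given $y,c,b,b'$ and $B\ge0$, there are $\eps_0>0$ and $C$, depending only on
these numbers, with the following property. Let $\eps\le\eps_0$, $\ell>0$ and
$\|\phi_0\|_{C^{11}}\le B$. For every $E(0)\in H^2$, the solution of
Eqs.~(\ref{LL}) and (\ref{scaling}) is global, and there is a real periodic
function $\phi(T,x)$ with $\phi(0)=\phi_0$ and $\|\phi(T)\|_{C^4}\le C$ such
that, for all $T\ge0$,
\begin{align}
\|E-E_c-\eps\omega\phi+i\eps^2\Psi(\phi)\|_\infty&\le C(\eps^3+\Delta e^{-T}),
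\label{main1}\\
\|\phi_T-\mathcal F[\phi]\|_\infty&\le C(\eps+\eps^{-1}\Delta e^{-T}).
\label{main2}
\end{align}
\end{theorem}

The auxiliary function $\phi$ can be replaced by the measurable quadrature
\[
\phi_E=\frac{2}{\sqrt3\,\eps}\re(E-E_c).
\]

\begin{corollary}\label{cor:shadow}
Under the same hypotheses, let $T_0\ge\max\{0,\ln(\Delta/\eps^2)\}$. Let $\Phi$
be the solution of the unforced equation (\ref{SH}) with
$\Phi(T_0)=\phi_E(T_0)$. Then for all $T\ge T_0$,
\begin{equation}
\|E-E_c\|_\infty\le C\eps,\qquad
\|E-E_c-\eps\omega\Phi\|_\infty\le C\eps^2e^{C(T-T_0)} .
\label{shadow}
\end{equation}
\end{corollary}

Thus the initial field and the cavity length affect only the duration of the
transient, and only logarithmically. Conversely, every smooth periodic solution
of the SHE is realized in the resonator, since $E(0)=U_0$ gives $\Delta=0$. The
order $\eps^2$ in Eq.~(\ref{shadow}) is optimal. Indeed, by Eq.~(\ref{main1})
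the distance from $E$ to the line $E_c+\omega\mathbb R$ is eventually
$\frac{\sqrt3}2\eps^2|\Psi(\phi)|+O(\eps^3)$.

\section{Nonlinear analysis}
\label{sec:proof}

Periodic functions are regarded as functions on the real line. No constant in
this section depends on $\eps$, $\ell$, $E(0)$ or time.

\subsection{The forced Swift-Hohenberg equation}

We begin with a bound of a standard type \cite{CE,MS}.

\begin{lemma}\label{lem:SH}
Let $\phi$ be a periodic solution of $\phi_T=\mathcal F[\phi]+h$ with
$|\phi(0)|\le B$ and $|h|\le B$. Then $|\phi|\le C$, where $C=C(B)$. Two such
solutions satisfy
\[
\|(\phi_1-\phi_2)(T)\|_\infty\le
Ce^{CT}\big(\|(\phi_1-\phi_2)(0)\|_\infty+\sup|h_1-h_2|\big).
\]
\end{lemma}

\pf Let $\mathcal A=\mathcal L+b'\partial_x^3$ and
$\varrho=\operatorname{sech}(x-x_0)$, so that
$|\varrho'|,|\varrho''|\le\varrho$. Integration by parts over $\mathbb R$ gives
$\int\varrho\phi_x^2\le\int\varrho(|\phi\phi_{xx}|+\phi^2)$, and then
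\[
\int\varrho\,\phi\mathcal A\phi\le-\int\varrho\phi_{xx}^2
+C\int\varrho\big[(|\phi|+|\phi_x|)|\phi_{xx}|+\phi^2\big]
\le C\int\varrho\phi^2 .
\]
Hence
$\frac{d}{dT}\int\varrho\phi^2\le\int\varrho(C+C\phi^2-2\phi^4)
\le C-\int\varrho\phi^2$. So the integral of $\phi^2$ over any unit interval is
at most $C$, and that of $|\phi|^3$ is at most $C\|\phi\|_\infty$.

For $0<T\le1$ the kernel of $e^{T\mathcal A}$ is $T^{-1/4}k_T(xT^{-1/4})$,
where $k_T$ has the Fourier transform
$\exp(-\xi^4-ib'T^{1/4}\xi^3-bT^{1/2}\xi^2+cT)$. These functions form a bounded
set in the Schwartz class. The kernel is therefore bounded in $L^1$, and it is
pointwise at most $CT^{-1/4}(1+|x|)^{-2}$. For $0<\sigma\le1$, Duhamel's formula
started at time $\max(0,T-\sigma)$ gives
\[
\|\phi(T)\|_\infty\le C\sigma^{-1/4}+C\sigma^{3/4}\sup_{[0,T]}\|\phi\|_\infty .
\]
A small fixed $\sigma$ proves the first claim. The second follows from
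Gronwall's lemma, because $e^{T\mathcal A}$ has norm at most $Ce^{CT}$ on
$L^\infty$. \eop

\subsection{Linear estimates}

Choose $C_1$ so that the symbol $q(\xi)=\xi^4+b\xi^2-c+C_1$ of
$C_1-\mathcal L$ is at least $(1+\xi^4)/2$. Put $\Gamma=2\sqrt3/\eps^2$,
$D=-i\partial_x$ and $u=(\phi,\eps\psi)$. Equations (\ref{slow}) and
(\ref{fast}) read
\begin{equation}
u_T+M(D)u=\begin{pmatrix}f\\ g/\eps\end{pmatrix},\qquad
M(\xi)=ib'\xi^3\,\mathrm{Id}+\begin{pmatrix}q&-2q\\2q&\Gamma-q\end{pmatrix},
\label{system}
\end{equation}
with
\begin{equation}
f=y+C_1\phi-\phi^3+\eps f_1,\qquad g=2\sqrt3\,\Psi(\phi)+\eps g_1 .
\label{fg}
\end{equation}
Here $f_1$ and $g_1$ are polynomials in $\phi,\psi,\eps$ that contain no
derivatives. We claim that
\begin{equation}
\big|(e^{-TM(\xi)})_{ij}\big|\le Ce^{-\Gamma T/24}+Ce^{-qT}\times
\begin{cases}1,&i=j=1,\\ q/\Gamma,&\text{otherwise.}\end{cases}
\label{semigroup}
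\end{equation}

The term $ib'\xi^3$ only contributes a phase. Write the remaining matrix as
$\Gamma\mathsf m$ and put $\mu=q/\Gamma$. The eigenvalues of $\mathsf m$ are
$\lambda_\pm=\frac12\pm(\frac14-\mu-3\mu^2)^{1/2}$.

For $\mu\le1/12$ they are real, with $\lambda_+-\lambda_-\ge3/4$ and
$\mu\le\lambda_-\le3\mu$. Both spectral projections are bounded. The one for
$\lambda_-$ is $(\lambda_+-\mathsf m)/(\lambda_+-\lambda_-)$, and its entries
other than the $(1,1)$ entry are $O(\mu)$. This gives Eq.~(\ref{semigroup}).

For $\mu\ge1/12$ we have $\re\lambda_\pm\ge1/12$, and
$|e^{-s\mathsf m}|\le Ce^{-s/24}$ for $s\ge0$. For $\mu\le1$ this follows by
compactness. For $\mu\ge1$ it follows because
$|\lambda_+-\lambda_-|\ge2\mu$ keeps the projections bounded. The claim is
proved.

We need pointwise bounds that do not depend on the period. The spaces $C^k$ are
unsuitable, because fourth order dispersion loses derivatives in them. A wave
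of frequency $N$ has group velocity of order $N^3$, so we measure it in windows
of that width (compare \cite{MMT,Zhao}). Let
$u=\sum_{N=1,2,4,\dots}u_N$, $u_N=\chi_N(D)u$, be a smooth Littlewood-Paley
decomposition. The support of $\chi_1$ lies in $|\xi|\le2$, and that of every
other $\chi_N$ lies in $N/2\le|\xi|\le2N$. Define
\[
[u]_W^2=\sup_{x_0}\int_{\mathbb R}\frac{|u(x)|^2\,dx}{1+(x-x_0)^2/W^2},\qquad
\|u\|_{X^s}=\sup_N N^s[u_N]_{N^3}.
\]
For $m\in C_c^\infty(\mathbb R)$, $W\ge1$, $s>0$ and $N_0\ge1$,
\begin{gather}
[m(D)u]_W\le C\big(\|m\|_\infty+W^{-1}\|m'\|_\infty\big)[u]_W,
\label{mult}\\
\|u\|_{C^4}\le C\|u\|_{X^5},\qquad \|u\|_{X^5}\le C\|u\|_{C^7},\qquad
\|u\|_{X^1}\le N_0^{-4}\|u\|_{X^5}+CN_0^{5/2}\|u\|_\infty,
\label{embed}\\
\|u\tilde u\|_{X^s}\le C_s\big(\|u\|_\infty\|\tilde u\|_{X^s}
+\|\tilde u\|_\infty\|u\|_{X^s}\big).
\label{product}
\end{gather}

To prove Eq.~(\ref{mult}), translate $x_0$ to $0$ and pass to the dual weighted
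space. Its squared norm is a constant times
$\int(|\hat u|^2+W^{-2}|\hat u'|^2)\,d\xi$, so the product rule gives the bound.

Next, $u_N$ is its own convolution with a Schwartz kernel of width $1/N$. The
Cauchy-Schwarz inequality gives
$\|\partial_x^ju_N\|_\infty\le CN^{j+1/2}[u_N]_{N^3}$. Also
$[u_N]_{N^3}\le CN^{3/2}\|u_N\|_\infty\le CN^{3/2-j}\|u\|_{C^j}$. These two
bounds imply Eq.~(\ref{embed}).

For Eq.~(\ref{product}), write
$u\tilde u=\sum_{N'}(u_{\le N'}\tilde u_{N'}+\tilde u_{<N'}u_{N'})$. Only the
terms with $N'\ge N/8$ contribute to the block $N$, and for them
$[\,\cdot\,]_{N^3}\le C[\,\cdot\,]_{N'^3}$. Apply Eq.~(\ref{mult}) to $\chi_N$,
bound the low-frequency factor in $L^\infty$, and sum $N'^{-s}$.

Let $|u|_s$ denote the supremum of $\|u(T)\|_{X^s}$ over a given interval
$[0,T_1]$.

\begin{lemma}\label{lem:linear}
Let $u=(u^{(1)},u^{(2)})$ solve $u_T+M(D)u=(F^{(1)},F^{(2)})$ with $u(0)=0$.
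Then
\[
|u^{(1)}|_5\le C|F^{(1)}|_1+C\eps^2\big(|F^{(1)}|_5+|F^{(2)}|_5\big),\qquad
|u^{(2)}|_5\le C\eps^2\big(|F^{(1)}|_5+|F^{(2)}|_5\big).
\]
\end{lemma}

\pf Let $\tilde\chi_N$ be a slightly wider dyadic cutoff, equal to one on the
support of $\chi_N$. On its support $q$ is comparable to $N^4$, and
$|\partial_\xi M|\le CN^3$. By Eq.~(\ref{semigroup}), the entries of $e^{-TM}$
have majorants $k_{ij}(T)$ there that do not depend on $\xi$ and satisfy
\begin{equation}
\int_0^\infty k_{11}\,dT\le C(N^{-4}+\eps^2),\qquad
\int_0^\infty k_{ij}\,dT\le C\eps^2\quad\text{for }(i,j)\ne(1,1).
\label{kint}
\end{equation}
The formula
$\partial_\xi e^{-TM}=-\int_0^Te^{-(T-s)M}(\partial_\xi M)e^{-sM}ds$ gives
\[
N^{-3}\big|\partial_\xi(e^{-TM})_{ij}\big|\le C\sum_{l,l'}(k_{il}*k_{l'j})(T).
\]
These time convolutions also satisfy Eq.~(\ref{kint}). Indeed, for
$(i,j)\ne(1,1)$ at least one factor has integral $O(\eps^2)$. Now apply
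Eq.~(\ref{mult}), with $W=N^3$ and $m=\tilde\chi_N(e^{-TM})_{ij}$, in Duhamel's
formula for $u_N$. Multiplying by $N^5$ and taking the supremum over $N$ gives
the result. \eop

\subsection{A weakly forced cavity}

\begin{lemma}\label{lem:reference}
Let $U=E_c+\eps\omega\phi-i\eps^2\psi$ be a smooth solution of Eq.~(\ref{LL})
with the additional force $R=\eps^3\omega G/\sqrt3$, where $G$ is real and
$\|G(T)\|_{C^7}\le B_1$. Let $U(0)=U_0$ with $\|\phi_0\|_{C^{11}}\le B$. If
$\eps\le\eps_0(B,B_1)$, then throughout the interval of existence
\[
\|\phi\|_{C^4}+\|\psi\|_{C^4}\le C_*,\qquad
|\psi-\Psi(\phi)|\le C_*\eps,\qquad |U_t|\le C_*\eps^3,
\]
where $C_*=C_*(B,B_1)$.
\end{lemma}

\pf The force adds $G$ to the right-hand side of Eq.~(\ref{slow}) and leaves
Eq.~(\ref{fast}) unchanged. Suppose that $|\phi|_5+|\psi|_5\le A$ on $[0,T_1]$,
with $A$ to be chosen. We write $C_A$ for constants that may also depend on
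$A$, and we take $\eps$ so small that each $C_A\eps$ below is at most $1$.

By Eqs.~(\ref{slow}) and (\ref{embed}),
$|\phi_T-\mathcal F[\phi]|\le B_1+C_A\eps$. Lemma~\ref{lem:SH} then gives
$|\phi|\le C_*$, independently of $A$.

Apply Lemma~\ref{lem:linear} to $u-u(0)$. The extra force $-M(D)u(0)$ has
components bounded in $C^7$ by $C_*$ and $C_*/\eps$. Using Eqs.~(\ref{fg}) and
(\ref{product}), we obtain
\[
|\phi|_5\le C_*+C_*|\phi|_1+C_A\eps,\qquad
|\psi|_5\le C_*+C_*|\phi|_5+C_A\eps .
\]
The last inequality in Eq.~(\ref{embed}), with $N_0$ large, absorbs the term
$|\phi|_1$. Hence $|\phi|_5+|\psi|_5\le C_*$, with $C_*$ independent of $A$.
Choose $A$ larger than this bound and than the initial norm, and then choose
$\eps_0$. The norms are continuous in $T_1$, because $U$ is continuous in $C^7$.
So the bound persists on the whole interval of existence.

Equation (\ref{slow}) now gives $|\phi_T|\le C_*$. By Eq.~(\ref{fast}), the
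function $\zeta=\psi-\Psi(\phi)$ satisfies
$\eps^2\zeta_T=-2\sqrt3\,\zeta+O(\eps)$ at each point, with $\zeta(0)=0$.
Therefore $\zeta=O(\eps)$ and $\eps^2\psi_T=O(\eps)$. Finally,
$U_t=\eps^2(\eps\omega\phi_T-i\eps^2\psi_T)/\sqrt3=O(\eps^3)$. \eop

\subsection{Synchronization and proof of Theorem \ref{thm:main}}

Let $E$ be any $H^2$ solution, on its maximal interval of existence. We define
$U$ as in Lemma~\ref{lem:reference}, with the feedback
\begin{equation}
G=KJ\,\mathrm{sat}_K(d),\qquad d=\phi_E-\phi,\qquad
J=e^{\partial_x^2/K},\qquad \mathrm{sat}_K(d)=\max\{-K,\min\{d,K\}\}.
\end{equation}
The number $K\ge32$ will be fixed below. Until then, $C$ denotes constants that
depend only on $y,c,b,b'$, while $C_*$ may also depend on $K$ and $B$.

The map $d\mapsto G$ is Lipschitz from $L^2$ to every $H^j$, so a smooth local
solution $U$ exists. The saturation gives $\|G\|_{C^7}\le C_*$, however large
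$E$ is. Lemma~\ref{lem:reference} therefore applies, and $U$ exists as long as
$E$ does. We also have
\begin{equation}
\|\partial_x^jG\|\le C_*\|d\|\quad(0\le j\le4),\qquad
\|G\|_\infty\le K\|d\|_\infty .
\label{G}
\end{equation}

Write $w=E-U=\omega\alpha-i\gamma$. Then $\alpha=\eps d=2\re w/\sqrt3$. Since
$|U-E_c|\le C_*\eps$, we have $1\le I\le2$ for small $\eps$. Young's inequality
and Eq.~(\ref{scaling}) give
\begin{equation}
|P(\Omega)-\Omega^4|\le\tfrac12\Omega^4+C\eps^2 .
\label{P}
\end{equation}
Moreover $\rho^2\le2|w|^4+8I|w|^2$ and $|w|^4\le2\rho^2+8I|w|^2$. Consequently
\begin{equation}
C^{-1}\mathcal E(w)\le V\le C\mathcal E(w).
\label{equiv}
\end{equation}

\emph{The energy balance.} We have
$\rho E+Iw=|E|^2E-|U|^2U$. Its linearization at $U=E_c$ is
$2r^2w+E_c^2\bar w$, and
$\re[\bar\omega(2r^2w+E_c^2\bar w)]=\sqrt3\,\alpha$. Furthermore
$\bar E_cw=\frac r2[\alpha+\gamma+i\sqrt3(\alpha-\gamma)]$. It follows that
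\begin{align}
\big|\re[\bar\omega(\rho E+Iw)]-\sqrt3\,\alpha\big|
&\le C_*\eps|w|+C|w|^2+C|w|^3,\label{proj}\\
\big|\eta+2\sqrt3\,r\gamma\big|&\le C_*\eps|w|+C|w|^2 .\label{eta}
\end{align}
By Eq.~(\ref{G}), $\|G\|\le C_*\|w\|/\eps$ and $\|PG\|\le C_*\eps\|w\|$.
Together with $|G|\le C_*$ and Eq.~(\ref{proj}), this yields
\[
-2\re\av{\bar HR}\le-2\eps^3\av{\alpha G}+C_*\eps^3\av{|w|^2+|w|^4}.
\]
Insert this in Eq.~(\ref{balance}). Using Eq.~(\ref{P}),
$|3-\theta^2|\le C\eps^2$ and $|U_t|\le C_*\eps^3$, we get
\begin{equation}
\frac{dV}{dt}\le-\|w_{\tau\tau}\|^2-\tfrac12\av{|w|^4+\eta^2}
-2\eps^3\av{\alpha G}+(C\eps^2+C_*\eps^3)\av{|w|^2+|w|^4}.
\label{dV}
\end{equation}
Note that the coefficient of $\eps^2$ does not depend on $K$.

\emph{The feedback term.} Let $\sigma=\mathrm{sat}_K(d)$. Then
$|\sigma|\le|d|$ and $d\sigma\ge d^2-d^4/K^2$. Also
$\|(1-J)d\|\le\|d_{xx}\|/K$. Since $J$ is self-adjoint,
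\[
2\av{dG}=2K\av{d\sigma}-2K\av{\sigma(1-J)d}
\ge K\|d\|^2-\frac2K\av{d^4}-\frac1K\|d_{xx}\|^2 .
\]
Multiply by $\eps^4$ and use $\alpha=\eps d$ and
$\alpha_{\tau\tau}=\eps^2d_{xx}$. For $K\ge32$ this gives
\begin{equation}
2\eps^3\av{\alpha G}\ge K\eps^2\|\alpha\|^2-\tfrac18\av{|w|^4}
-\tfrac12\|w_{\tau\tau}\|^2 .
\label{gain}
\end{equation}
The last two terms are the losses due to saturation and smoothing. They are
absorbed by the two negative terms of Eq.~(\ref{dV}).

The component $\gamma$ needs no feedback. From $|w|^2\le2\alpha^2+2\gamma^2$ and
Eq.~(\ref{eta}),
\[
\|\alpha\|^2\ge\big(\tfrac12-C_*\eps^2\big)\|w\|^2-C\av{|w|^4+\eta^2}.
\]
For $\eps\le\eps_0(K,B)$, Eqs.~(\ref{dV}) and (\ref{gain}) therefore give
\[
\frac{dV}{dt}\le-\tfrac12\|w_{\tau\tau}\|^2-\tfrac14\av{|w|^4}
-\big(\tfrac12K-C\big)\eps^2\|w\|^2 .
\]

\emph{Conclusion.} We first fix $K$ large and then take $\eps_0$ small. By
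Eq.~(\ref{equiv}), $dV/dt\le-2\eps^2V/\sqrt3$, that is,
\begin{equation}
V(T)\le V(0)\,e^{-2T}.
\end{equation}
Hence
\[
\|w\|_\infty^2\le\|w\|^2+2\ell\,\|w\|\,\|w_\tau\|\le C(1+\ell)V
\le C\Delta^2e^{-2T}.
\]
In particular $E$ stays bounded and is global. Equation (\ref{main1}) follows
from $E=U+w$ and Lemma~\ref{lem:reference}. The same lemma and
Eq.~(\ref{slow}) give $\phi_T-\mathcal F[\phi]=G+O(\eps)$, and Eq.~(\ref{G})
gives $\|G\|_\infty\le C_*\|w\|_\infty/\eps$. This is Eq.~(\ref{main2}), and
Theorem~\ref{thm:main} is proved. \eop

\noindent\emph{Proof of Corollary \ref{cor:shadow}.} For $T\ge T_0$ we have
$\Delta e^{-T}\le\eps^2$. The theorem gives
$|E-E_c-\eps\omega\phi|\le C\eps^2$, $|\phi_E-\phi|\le C\eps$ and
$|\phi_T-\mathcal F[\phi]|\le C\eps$. Now compare $\phi$ with $\Phi$ by
Lemma~\ref{lem:SH}. \eop

\section{Moving temporal localized structures}
\label{sec:LS}

The exponential factor in Eq.~(\ref{shadow}) allows for instabilities of the
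SHE itself. Near a stable structure, the profile remains accurate for all time.

Let $\mathcal O$ be the set of translates of a traveling wave profile of
Eq.~(\ref{SH}) with period $L$, for instance a single LS or a bound state in
the ring. We call the wave exponentially stable if there are $\delta,T_1>0$ with
the following property. For every continuous $L$-periodic profile within
maximum-norm distance $\delta$ of $\mathcal O$, the flow of Eq.~(\ref{SH}) over
the time $T_1$ at least halves that distance.

\begin{corollary}\label{cor:LS}
Let the wave be exponentially stable, and let $\ell=L/\sqrt\eps$. There are
$\delta_1,C>0$ such that, for all small $\eps$, every solution of the LLE with
$\Delta\le\delta_1\eps$ for some $\phi_0\in\mathcal O$ satisfies
\[
\limsup_{t\to\infty}\ \inf_{\Phi\in\mathcal O}
\|E(t)-E_c-\eps\omega\Phi\|_\infty\le C\eps^2 .
\]
\end{corollary}

\pf Take $\phi$ from Theorem~\ref{thm:main}, and let $d_j$ be the distance from
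$\phi(jT_1)$ to $\mathcal O$. Then $d_0=0$. As long as $d_j\le\delta$,
Lemma~\ref{lem:SH} and Eq.~(\ref{main2}) give
\[
d_{j+1}\le\tfrac12d_j+C(\eps+\delta_1e^{-jT_1}).
\]
For small $\delta_1$ and $\eps$, induction gives $d_j\le\delta$ for all $j$, and
$\limsup d_j\le C\eps$. Lemma~\ref{lem:SH} covers the intermediate times, and
Eq.~(\ref{main1}) transfers the bound to $E$. \eop

\section{Pulse speed for finite third order dispersion}
\label{sec:speed}

Hariz \emph{et al.} \cite{Hariz} found that, to first order in $b'$, an LS of
Eq.~(\ref{SH}) moves with speed $b'\int\phi_{xx}^2/\int\phi_x^2$, evaluated on
the motionless profile. Evaluated on the moving profile, this formula is exact
for Eq.~(\ref{SH}), as multiplication by $\phi_x$ shows. We now extend it to
the resonator. No assumption is made on the amplitude, width, stability or
nondegeneracy of the wave.

\begin{theorem}\label{thm:speed}
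Given $y,c,b,b'$, there are $\eps_0>0$ and $C$ such that the following holds for
$\eps\le\eps_0$ and all $\ell>0$. Let $E(\tau-vt)$ be any nonconstant traveling
wave of Eqs.~(\ref{LL}) and (\ref{scaling}), and put
$\Omega_E^2=\|E_{\tau\tau}\|^2/\|E_\tau\|^2$. Then
\begin{equation}
|v-\beta'\Omega_E^2|\le C\eps^{5/2},\qquad
\Omega_E^4+\beta\Omega_E^2\le\theta-\sqrt3+C\eps^3 .
\label{speed}
\end{equation}
\end{theorem}

\pf Here $\phi,\psi$ denote the exact coordinates (\ref{coord}) of the wave.
They are smooth, since the profile solves an ordinary differential equation.
They depend on $x-\nu T$, where $v=\eps^{3/2}\nu/\sqrt3$. Their maximum norms do
not change in time, so letting $T\to\infty$ in Eq.~(\ref{main1}) gives
$|\phi|+|\psi|\le C$.

\emph{Derivatives.} By Eq.~(\ref{system}), the Fourier coefficients obey
$(M-i\nu\xi)\hat u=(\hat f,\hat g/\eps)$. The inverse matrix is
$\int_0^\infty e^{i\nu\xi T}e^{-TM}dT$. So Eq.~(\ref{semigroup}) gives,
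uniformly in $\nu$,
\begin{equation}
|\hat\phi|\le C(q^{-1}+\eps^2)|\hat f|+C\eps|\hat g|,\qquad
|\hat\psi|\le C\eps|\hat f|+C|\hat g| .
\label{resolvent}
\end{equation}
We use Moser's inequality \cite{Moser}. For a polynomial $Q$, a periodic vector
function $a$ and $j\ge1$, it states that
$\|\partial_x^jQ(a)\|\le C\|\partial_x^ja\|$, with $C$ depending on $Q$, $j$ and
$\|a\|_\infty$. By scaling, $C$ does not depend on the period. With
Eq.~(\ref{fg}) it gives, for $1\le j\le5$,
\[
\|\partial_x^jf\|+\|\partial_x^jg\|\le
C\big(\|\partial_x^j\phi\|+\eps\|\partial_x^j\psi\|\big).
\]
The second bound in Eq.~(\ref{resolvent}) now yields
$\|\partial_x^j\psi\|\le C\|\partial_x^j\phi\|$. Since $|\xi|^{j-1}\le Cq$, the
first yields
$\|\partial_x^j\phi\|\le C\|\phi_x\|+C\eps\|\partial_x^j\phi\|$. Therefore
\begin{equation}
\|\partial_x^j\phi\|+\|\partial_x^j\psi\|\le C\|\phi_x\|,\qquad 1\le j\le5 .
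\label{deriv}
\end{equation}
In particular $\phi_x\not\equiv0$. The ratio
$\kappa=\|\phi_{xx}\|^2/\|\phi_x\|^2$ is bounded, and
$\Omega_E^2=\eps\kappa+O(\eps^2)$.

\emph{Slaving.} Equations (\ref{slow}) and (\ref{fast}) have the form
\begin{align}
-\nu\phi_x&=\mathcal F[\phi]+\eps Q_1(\phi,\psi)
-2\eps(b\psi_{xx}-\psi_{xxxx}),\label{tw}\\
\psi&=\Psi(\phi)+\eps Q_2(\phi,\psi)+e,\nonumber
\end{align}
where $Q_1,Q_2$ are polynomials with bounded coefficients and
\[
2\sqrt3\,e=\eps(b\partial_x^2-\partial_x^4)(2\phi-\eps\psi)
+\eps^2(\nu\psi_x+b'\psi_{xxx}).
\]
By Eq.~(\ref{deriv}), $\|e\|\le C(\eps+\eps^2|\nu|)\|\phi_x\|$. For small
$\eps$, the map $s\mapsto\Psi(\phi)+\eps Q_2(\phi,s)$ is a $\frac12$-contraction
of a large fixed interval. Its fixed point $\psi_*(\phi)$ is a smooth function
of $\phi$, and $|\psi-\psi_*(\phi)|\le2|e|$. The function
$\phi_xQ_1(\phi,\psi_*(\phi))$ is the derivative of a periodic function, so its
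average vanishes. Hence $|\av{\phi_xQ_1(\phi,\psi)}|\le C\|\phi_x\|\,\|e\|$.

\emph{Speed.} Multiply Eq.~(\ref{tw}) by $\phi_x$ and average. Since
$\av{\phi_x\mathcal F[\phi]}=-b'\|\phi_{xx}\|^2$, we obtain
$|\nu-b'\kappa|\le C\eps(1+\eps^2|\nu|)$. Thus $\nu$ is bounded and
$\nu=b'\kappa+O(\eps)$, which is the first claim.

Finally, differentiate Eq.~(\ref{tw}), multiply by $\phi_x$ and average. By
Eq.~(\ref{deriv}),
\[
\|\phi_{xxx}\|^2+b\|\phi_{xx}\|^2+3\av{\phi^2\phi_x^2}
=\big(c+O(\eps)\big)\|\phi_x\|^2 .
\]
Since $\|\phi_{xx}\|^2\le\|\phi_x\|\,\|\phi_{xxx}\|$, this gives
$\kappa^2+b\kappa\le c+C\eps$, which is the second claim. \eop

The two estimates confine all possible speeds to an explicit interval:
\[
\nu=b'\kappa+O(\eps),\qquad
\Big|\kappa+\frac b2\Big|\le\sqrt{c+\frac{b^2}4+C\eps}\, .
\]
In the monostable regime $c<0$, and for small $\eps$, a nonconstant wave
requires $b<0$ and $\kappa\ge c/(2b)>0$. If $b'\ne0$, no pattern or LS of the
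resonator can then be at rest, and all rigidly traveling ones drift in the
direction given by the sign of $\beta'$.

\section{Conclusions}
\label{sec:end}

Near nascent bistability, the Swift-Hohenberg equation with third order
dispersion describes every solution of the Lugiato-Lefever equation after a
logarithmic transient. The error has the optimal order $\eps^2$, pointwise and
uniformly in the cavity length. Small amplitude and slow variation, which are
assumptions of the multiple-scale method, are consequences of the dynamics. In
particular, no state of large amplitude coexists with those of the reduced
model. Stable structures of that model persist indefinitely, and every
traveling wave of the resonator obeys the speed law (\ref{speed}).

The results concern the sign of fourth order dispersion in Eq.~(\ref{LL}) and
the scaling (\ref{scaling}), in which $b'$ is arbitrary but fixed. We have not
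computed a numerical value of $\eps_0$. In Corollary~\ref{cor:LS}, the stability
of the wave within Eq.~(\ref{SH}) is a hypothesis.

\begin{thebibliography}{99}
\bibitem{LL} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58}, 2209
(1987).
\bibitem{Tlidi07} M. Tlidi, A. Mussot, E. Louvergneaux, G. Kozyreff,
A. G. Vladimirov, and M. Taki, Opt. Lett. \textbf{32}, 662 (2007).
\bibitem{Decker} R. J. Decker \emph{et al.}, \emph{Soliton interactions and
bound states in the quartic Lugiato-Lefever equation}, arXiv:2612.12574.
\bibitem{MGE} P. Mandel, M. Georgiou, and T. Erneux, Phys. Rev. A \textbf{47},
4277 (1993).
\bibitem{KT} G. Kozyreff and M. Tlidi, Chaos \textbf{17}, 037103 (2007).
\bibitem{Hariz} A. Hariz, L. Bahloul, L. Cherbi, K. Panajotov, M. Clerc,
M. A. Ferr\'e, B. Kostet, E. Averlant, and M. Tlidi, \emph{Swift-Hohenberg
equation with third order dispersion for optical fiber resonators},
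arXiv:1812.06762.
\bibitem{BHK} J. Burke, S. M. Houghton, and E. Knobloch, Phys. Rev. E
\textbf{80}, 036202 (2009).
\bibitem{Li} K. Li, \emph{Dynamic transitions of the Swift-Hohenberg equation
with third-order dispersion}, arXiv:2007.15722.
\bibitem{MOT} T. Miyaji, I. Ohnishi, and Y. Tsutsumi, Physica D \textbf{239},
2066 (2010).
\bibitem{Godey} C. Godey, Eur. Phys. J. D \textbf{71}, 131 (2017).
\bibitem{MR} R. Mandel and W. Reichel, SIAM J. Appl. Math. \textbf{77}, 315
(2017).
\bibitem{MT} T. Miyaji and Y. Tsutsumi, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{34}, 1707 (2017).
\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. \textbf{132}, 139
(1990).
\bibitem{BS} T. Belin and G. Schneider, \emph{A Ginzburg-Landau approximation
theorem for quasilinear pattern-forming systems in uniformly local Sobolev
spaces}, arXiv:2608.19035.
\bibitem{Eckhaus} W. Eckhaus, J. Nonlinear Sci. \textbf{3}, 329 (1993).
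\bibitem{Schneider} G. Schneider, Commun. Math. Phys. \textbf{164}, 157 (1994).
\bibitem{MS} A. Mielke and G. Schneider, Nonlinearity \textbf{8}, 743 (1995).
\bibitem{AOT} A. Azouani, E. Olson, and E. S. Titi, J. Nonlinear Sci.
\textbf{24}, 277 (2014).
\bibitem{JST} M. S. Jolly, T. Sadigov, and E. S. Titi, J. Differential
Equations \textbf{258}, 2711 (2015).
\bibitem{Dafermos} C. M. Dafermos, Arch. Ration. Mech. Anal. \textbf{70}, 167
(1979).
\bibitem{MMT} J. L. Marzuola, J. Metcalfe, and D. Tataru, Adv. Math.
\textbf{231}, 1151 (2012).
\bibitem{Zhao} J. Zhao, \emph{Local well-posedness for dispersive equations with
bounded data}, arXiv:2409.04706.
\bibitem{Moser} J. Moser, Ann. Scuola Norm. Sup. Pisa \textbf{20}, 265 (1966).
\end{thebibliography}
\end{document}
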